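\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\s}{\mathfrak{s}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{First-order deformations\\ and finite simple quotients of triangle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
Larsen, Lubotzky and Marion proved that a hyperbolic triangle group is saturated with finite simple quotients of any given Lie type, outside an explicit list of cases. We give a short proof, which also shortens the list. Zariski density of a deformation is read off from its tangent cocycle. No dimensions of representation varieties are compared, and no computer is used.

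\section{Introduction}

In \cite{LLM1,LLM2}, Larsen, Lubotzky and Marion obtained finite simple quotients of triangle groups by deforming complex representations. To describe their work, fix positive integers $a\le b\le c$ with $1/a+1/b+1/c<1$ and put
$$T=T_{a,b,c}=\langle x,y,z : x^a=y^b=z^c=xyz=1\rangle .$$
For an irreducible Dynkin diagram $X$, write $X(q)$ for the corresponding untwisted finite simple group over $\mathbb F_q$. The group $T$ is \emph{saturated with finite quotients of type $X$} when two conditions hold. First, there is an $m\geq 1$ such that $T$ maps onto $X(p^{mn})$ for all sufficiently large primes $p$ and all $n\ge1$. Second, for $p$ in a set of primes of positive density, $T$ maps onto $X(p^n)$ for all $n\ge 1$.

A general criterion for finitely presented groups \cite[Theorem 4.1]{LLM1} reduces saturation to the existence of a Zariski dense representation, not locally rigid, in the adjoint complex group of type $X$. Like \cite{LLM2}, we quote this criterion. The problem is to construct the representations.

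The construction in \cite{LLM1,LLM2} builds on \cite{LL}. It starts from the principal $\SO(3)$ or $\PGL_2$ and climbs a chain of maximal subgroups, comparing dimensions of representation varieties at each step. In \cite{LLM2} this comparison uses a rigidity theorem of Richardson, a result of Breuillard, Guralnick and Larsen, and Lawther's formulae for the dimensions of varieties of torsion elements. Further cases are treated one at a time, from subgroups $B_k\times B_l<D_r$ and from alternating quotients found with MAGMA.

More recently, Alessandrini, Lee and Schaffhauser \cite{ALS} used non-abelian Hodge theory to describe the Hitchin components of orbifold groups, including those which lie in a proper subgroup. The possible Zariski closures were classified by Guichard and Sambarino (see \cite{Sa}). This gives another route to the cases reached from the principal $\PGL_2$, but not to the others.

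Our proof rests on one elementary criterion, Theorem \ref{t:dense}. If no member of a curve of representations is dense, Chevalley's theorem supplies a moving invariant line, and differentiating this line once constrains the tangent cocycle. We apply the criterion to three kinds of starting point:
\begin{enumerate}[(i)]
\item The principal homomorphism, as in \cite{LL,LLM1}. Here one step now suffices.
\item The subgroup $B_k\times B_l<D_r$, as in \cite[\S4]{LLM2}. We take $k$ and $l$ nearly equal, and the Clebsch--Gordan formula then handles all ranks together.
\item Orthogonal sums built from Galois conjugates of the Fuchsian representation. Three small computations replace the alternating groups.
\end{enumerate}
These occupy \S\ref{s:principal}, \S\ref{s:bb} and \S\ref{s:galois}. Besides the saturation criterion and textbook facts, we quote only the classical results of Kostant and Dynkin on the principal $\mathfrak{sl}_2$, which the original proof also uses. The outcome is the following.

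\begin{thm}\label{t:main}
If the pair $(X,(a,b,c))$ does not occur in Table \ref{tab:main}, then $T_{a,b,c}$ is saturated with finite quotients of type $X$.
\end{thm}

\begin{table}[ht]
\centering
\caption{Pairs not covered by Theorem \ref{t:main}}\label{tab:main}
\smallskip
\begin{tabular}{|l|l|l|}
\hline
$X$ & $(a,b,c)$ & $r$\\
\hline
$A_r$ & any & $r=1$\\
 & $(2,b,c)$, $b\ge5$ & $r\le3$\\
 & $(2,4,c)$, $c\ge7$ & $r\le5$\\
 & $(2,3,c)$, $c\ge9$ & $r\le7$\\
 & $(2,4,6)$ & $r\le9$\\
 & $(2,3,8)$, $(2,4,5)$ & $r\le13$\\
 & $(2,3,7)$ & $r\le19$\\
\hline
$B_3$ & $b=3$, $15\nmid c$ & \\
$C_2$ & $b=3$ & \\
$D_5$ & $(2,3,c)$, $11\nmid c$ & \\
$G_2$ & $(2,4,5)$, $(2,5,5)$ & \\
$E_6$ & $a=2$, $b\le4$, $c\le8$ & \\
\hline
\end{tabular}
\end{table}

This contains \cite[Theorem 1.1]{LLM2}. Indeed, the two tables of exceptions there consist of Table \ref{tab:main} together with the following pairs:
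\begin{itemize}
\item $A_3$, $A_4$, $A_6$ with $(3,3,c)$; $A_6$ with $(2,5,5)$; $B_3$ with $(2,4,5)$ and $(2,5,5)$.
\item $D_4$ with $(2,3,c)$, $15\nmid c$; $D_4$ with $(3,3,c)$, $c$ divisible by none of $7,9,10,12,15$; $D_5$ with $(2,4,5)$ and $(3,3,4)$; $D_9$ with $(2,3,7)$.
\end{itemize}
The pairs in the first item are also within reach of \cite{ALS}, and we claim no novelty for removing them. We have not found those in the second item settled elsewhere. From Table \ref{tab:main} one reads off:

\begin{cor}
Let $X$ be one of $B_r$ $(r\ge4)$, $C_r$ $(r\ge3)$, $D_4$, $D_r$ $(r\ge6)$, $F_4$, $E_7$, $E_8$. Then all hyperbolic triangle groups are saturated with finite quotients of type $X$.
\end{cor}

\section{Preliminary results}

Algebraic groups and modules are over $\C$, and modules have finite dimension. The letter $G$ denotes a connected algebraic group with simple Lie algebra $\g$. A representation $\rho\colon T\to G$ makes $\g$ a self-dual $T$-module through $\Ad\circ\rho$. We write $h^1(V)=\dim H^1(T,V)$, and we call $\rho$ \emph{good} if it has Zariski dense image and $h^1(\g)>0$.

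The first lemma is Weil's \cite{Weil}. We include its short proof.

\begin{lem}\label{l:weil}
\begin{enumerate}[(i)]
\item If neither the $T$-module $V$ nor its dual has nonzero invariants, then
$$h^1(V)=\dim V-\dim V^x-\dim V^y-\dim V^z .$$
\item Let $\rho_0\colon T\to G$ satisfy $\g^T=0$, and let $u\in Z^1(T,\g)$. There are representations $\rho_t\colon T\to G$, holomorphic in $t$ on a disc about $0$, such that
$$\rho_t(\gamma)=\bigl(1+t\,u(\gamma)+O(t^2)\bigr)\rho_0(\gamma)\qquad(\gamma\in T)$$
on every rational $G$-module, and the conjugacy classes of $\rho_t(x)$, $\rho_t(y)$, $\rho_t(z)$ do not depend on $t$.
\end{enumerate}
\end{lem}

\begin{proof}
By the presentation of $T$, evaluation at $x,y,z$ identifies $Z^1(T,V)$ with the kernel of
$$\mu\colon(1-x)V\oplus(1-y)V\oplus(1-z)V\to V,\qquad (u_1,u_2,u_3)\mapsto u_1+xu_2+xyu_3 .$$
A linear form vanishing on the image is fixed by $x$, and then by $y$, so it is zero. Thus $\mu$ is onto. Since $V^T=0$, the coboundaries form a copy of $V$, and (i) follows.

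For $V=\g$, the map $\mu$ is, after right translation, the differential at $\rho_0$ of the multiplication map from the product of the three conjugacy classes to $G$. The fibre over $1$ consists of representations of $T$. By the implicit function theorem, near $\rho_0$ it is a complex manifold with tangent space $Z^1(T,\g)$. This gives (ii).
\end{proof}

\begin{thm}[{\cite[Theorem 4.1]{LLM1}}]\label{t:sat}
Let $G$ be adjoint of type $X$. A finitely presented group with a Zariski dense representation in $G$ which is not locally rigid is saturated with finite quotients of type $X$.
\end{thm}

Locally rigid means that all nearby representations are conjugate to the given one. A good representation stays good when $G$ is divided by its centre. It is not locally rigid, because Lemma \ref{l:weil}(ii) gives a curve through it which is not tangent to its conjugation orbit. \emph{So it suffices to find a good representation in some group of type $X$.}

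Fix a Fuchsian embedding $\sigma\colon T\to\PGL_2$. It is Zariski dense, and it sends $x,y,z$ to elements of orders $a,b,c$. For $e\ge1$, let $V_e$ be the irreducible $\PGL_2$-module of dimension $2e+1$. It is orthogonal, and it is an irreducible $T$-module through $\sigma$. An element of order $n$ in $\PGL_2$ acts on $V_e$ with eigenvalues $\zeta^{-e},\dots,\zeta^{e}$, where $\zeta$ is a primitive $n$th root of unity. Its fixed space therefore has dimension $1+2\lfloor e/n\rfloor$. As in \cite[\S2]{LLM1}, Lemma \ref{l:weil}(i) gives
\begin{equation}\label{e:d}
h^1(V_e)=2d(e),\qquad\text{where}\quad d(e)=e-1-\lfloor e/a\rfloor-\lfloor e/b\rfloor-\lfloor e/c\rfloor .
\end{equation}

We shall also need a standard form of Goursat's lemma.

\begin{lem}\label{l:goursat}
Let $\rho_i\colon T\to G_i$ $(1\le i\le m)$ be Zariski dense representations in adjoint simple groups. Suppose that for $i\ne j$ no isomorphism of algebraic groups $G_i\to G_j$ carries $\rho_i$ to $\rho_j$. Then $(\rho_1,\dots,\rho_m)$ is Zariski dense in $G_1\times\dots\times G_m$.
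\end{lem}

\begin{proof}
By induction, the closure $K$ of the image maps onto $G_1\times\dots\times G_{m-1}$. The subgroup $K\cap G_m$ is normal in $G_m$, so we are done unless it is trivial. In that case $K$ is the graph of a surjection $G_1\times\dots\times G_{m-1}\to G_m$. Such a surjection is a projection to one factor followed by an isomorphism, contrary to the hypothesis.
\end{proof}

\section{A first-order density criterion}

Earlier criteria for deforming to a dense representation appear in \cite[\S3]{LL}, in \cite[\S2]{LLM2} and, for surface groups, in \cite{KP}. The case of the next theorem in which $H$ is an alternating group and $V=\g$ is essentially \cite[Lemma 5.1]{LLM2}, which is proved there with Jordan's theorem.

\begin{thm}\label{t:dense}
Let $\rho_0\colon T\to G$ satisfy $\g^T=0$. Assume that the Zariski closure $H$ of $\rho_0(T)$ is reductive, with Lie algebra $\h$. Suppose that $\g$ has an irreducible $T$-submodule $V$ such that
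\begin{enumerate}[(a)]
\item $h^1(V)>0$;
\item $\h$ and $V$ generate the Lie algebra $\g$.
\end{enumerate}
Then there is a good representation $T\to G$ sending $x,y,z$ to conjugates of $\rho_0(x),\rho_0(y),\rho_0(z)$.
\end{thm}

\begin{proof}
Since $H$ is reductive, every rational $G$-module is a semisimple $T$-module under $\rho_0$. Choose a cocycle $u\colon T\to V$ which is not a coboundary, and take $\rho_t$ as in Lemma \ref{l:weil}(ii). If some $\rho_t$ is dense, Lemma \ref{l:weil}(i) shows that $h^1(\g)$ is the same for $\rho_t$ as for $\rho_0$. This number is at least $h^1(V)$, so $\rho_t$ is good. Suppose then that no $\rho_t$ is dense.

\emph{An invariant line.} By Chevalley's theorem \cite[5.1]{Borel}, the closure of $\rho_t(T)$ is the stabilizer of a line in a rational $G$-module. As $G$ does not stabilize this line, it has nonzero projection to some nontrivial irreducible summand $W$. Hence, for some character $\chi\colon T\to\C^\times$, the linear system
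\begin{equation}\label{e:system}
\rho_t(x)w=\chi(x)w,\qquad \rho_t(y)w=\chi(y)w
\end{equation}
has a nonzero solution $w\in W$. There are countably many $W$ up to isomorphism, and finitely many $\chi$ because $T$ has finite abelianization. So one pair $(W,\chi)$ serves for uncountably many $t$. For this pair the maximal minors of \eqref{e:system}, being holomorphic in $t$, vanish identically. The system therefore has a nonzero solution over $\C((t))$. After multiplying by a power of $t$, we may write it as
$$w(t)=w_0+tw_1+\cdots,\qquad w_0\ne0 .$$

\emph{Its derivative.} Let $T$ act on $W$ by $\gamma*w=\chi(\gamma)^{-1}\rho_0(\gamma)w$. This action is semisimple. The first two coefficients of the identity $\chi(\gamma)^{-1}\rho_t(\gamma)w(t)=w(t)$ give
$$\gamma*w_0=w_0,\qquad u(\gamma)w_0=w_1-\gamma*w_1\qquad(\gamma\in T).$$
By the first equation, the map $\phi\colon V\to W$, $v\mapsto vw_0$, is $T$-equivariant. By the second, $\phi\circ u$ is a coboundary. If $\phi$ were nonzero, it would embed $V$ as a direct summand of $W$, and $u$ itself would be a coboundary. Hence $Vw_0=0$.

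Also $\h w_0=0$, since $\rho_0(\ker\chi)$ fixes $w_0$ and $\ker\chi$ has finite index in $T$. By (b), all of $\g$ kills $w_0$. This is impossible in a nontrivial irreducible $G$-module.
\end{proof}

\section{The principal homomorphism method}\label{s:principal}

In this section $G$ is adjoint and not of type $D_r$ $(r\ge4)$. Let $\rho_0\colon T\to G$ be $\sigma$ followed by the principal homomorphism $\PGL_2\to G$, and let $\s\subset\g$ be the Lie algebra of this $\PGL_2$. We use two classical facts.

First, by Kostant \cite{Ko}, $\g=\bigoplus V_e$, where $e$ runs over the exponents of $\g$:
\begin{gather*}
A_r\colon 1,2,\dots,r;\qquad B_r,C_r\colon 1,3,\dots,2r-1;\qquad G_2\colon 1,5;\qquad F_4\colon 1,5,7,11;\\
E_6\colon 1,4,5,7,8,11;\qquad E_7\colon 1,5,7,9,11,13,17;\qquad E_8\colon 1,7,11,13,17,19,23,29.
\end{gather*}
Second, by Dynkin \cite{D1,D2} (see also \cite[Theorems A and B]{SS}), if $\kk$ is a subalgebra with $\s\subsetneq\kk\subsetneq\g$, then $\kk$ is simple, $\s$ is principal in $\kk$, and the inclusion $\kk\subset\g$ has one of the types
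\begin{equation}\label{e:dynkin}
B_n\subset A_{2n},\qquad C_n\subset A_{2n-1},\qquad G_2\subset A_6,\qquad G_2\subset B_3,\qquad F_4\subset E_6 .
\end{equation}

Say that $(a,b,c)$ \emph{dominates} $(a',b',c')$ if $a\ge a'$, $b\ge b'$ and $c\ge c'$. The second triple need not be hyperbolic.

\begin{prop}\label{p:principal}
Suppose that $(a,b,c)$ dominates a triple listed against the type of $G$ in Table \ref{tab:principal}. Then there is a good representation $T\to G$ sending $x,y,z$ to conjugates of $\rho_0(x),\rho_0(y),\rho_0(z)$.
\end{prop}

\begin{table}[ht]
\centering
\caption{Exponents $e$, and triples for which $d(e)=1$}\label{tab:principal}
\smallskip
\begin{tabular}{|l|r|l|}
\hline
$X$ & $e$ & triples\\
\hline
$A_r$ $(r\ge e)$ & 2 & $(3,3,3)$\\
 & 4 & $(2,5,5)$\\
 & 6 & $(2,4,7)$\\
 & 8 & $(2,3,9)$\\
 & 10 & $(2,4,6)$\\
 & 14 & $(2,3,8)$, $(2,4,5)$\\
 & 20 & $(2,3,7)$\\
\hline
$B_r$, $C_r$ $(r\ge2)$ & 3 & $(2,4,4)$\\
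$B_r$ $(r\ge4)$, $C_r$ $(r\ge3)$, $G_2$ & 5 & $(2,3,6)$, $(3,3,3)$\\
$E_6$ & 8 & $(2,3,9)$, $(2,5,5)$, $(3,3,3)$\\
$F_4$, $E_7$, $E_8$ & 11 & $(2,3,7)$, $(2,4,5)$, $(3,3,3)$\\
\hline
\end{tabular}
\end{table}

\begin{proof}
We apply Theorem \ref{t:dense} with $\h=\s$ and $V=V_e$, where $e$ is the exponent in the relevant row. Kostant's decomposition shows that $\g^T=0$. Substitution in \eqref{e:d} gives $d(e)=1$ for each listed triple, and $d(e)$ is nondecreasing in $a$, $b$ and $c$. So (a) holds.

Let $\kk$ be the subalgebra generated by $\s$ and $V_e$. If $\kk\ne\g$, then $\kk\subset\g$ occurs in \eqref{e:dynkin} and $e$ is an exponent of $\kk$. But for $A_r$ we chose $e$ even, whereas $B_n$, $C_n$ and $G_2$ have only odd exponents. For $B_3$ we chose $3$, which is not an exponent of $G_2$. For $E_6$ we chose $8$, which is not an exponent of $F_4$. So (b) holds.
\end{proof}

\section{The orthogonal sum method}\label{s:bb}

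For orthogonal sums, condition (b) needs no classification.

\begin{lem}\label{l:sum}
Let $U$ and $U'$ be nondegenerate quadratic spaces of dimension at least $3$, and let $\rho_0\colon T\to\SO(U)\times\SO(U')$ be a representation. If $U\otimes U'$ is irreducible and $h^1(U\otimes U')>0$, then $T$ has a good representation in $G=\SO(U\oplus U')$.
\end{lem}

\begin{proof}
The modules $U$ and $U'$ are irreducible, so the closure of $\rho_0(T)$ is reductive. We have
$$\g=\Lambda^2U\oplus\Lambda^2U'\oplus(U\otimes U').$$
By Schur's lemma, every invariant bilinear form on $U$ or on $U'$ is symmetric. Hence $\g^T=0$. If $f\in U'$ is a unit vector and $v,v'\in U$, then $[v\wedge f,v'\wedge f]=\pm\, v\wedge v'$, and likewise with $U$ and $U'$ exchanged. So $V=U\otimes U'$ generates $\g$, and Theorem \ref{t:dense} applies.
\end{proof}

\begin{prop}\label{p:d}
The group $T$ has a good representation in $\SO_{2r}$ in each of the following cases:
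\begin{enumerate}[(i)]
\item $b\ge4$ and $r\ge4$;
\item $(a,b)=(3,3)$ and $r\ge5$;
\item $(a,b)=(2,3)$ and $r\ge6$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $e=3,2,5$ in the respective cases. Then $d(e)>0$ and $2\le e\le r-1$. Put $l=\lceil r/2\rceil$ and $k=r-1-l$, so that $k\ge1$ and $l-k\in\{1,2\}$. Note that $l\ge3$ if $b=3$.

Let $G'=G_2\subset\SO_7$ if $b=l=3$, and $G'=\SO_{2l+1}$ otherwise. In either case the principal $\PGL_2$ of $G'$ acts on $U'=\C^{2l+1}$ as $V_l$. Proposition \ref{p:principal} therefore gives a dense representation $\rho\colon T\to G'$ under which $x,y,z$ have the same eigenvalues on $U'$ as on $V_l$.

By Lemma \ref{l:goursat}, $(\sigma,\rho)$ is dense in $\PGL_2\times G'$, so $V_k\otimes U'$ is irreducible. Lemma \ref{l:weil}(i) and the Clebsch--Gordan formula give
$$h^1(V_k\otimes U')=h^1(V_k\otimes V_l)=\sum_{i=l-k}^{r-1}h^1(V_i)\ge h^1(V_e)>0 .$$
Now apply Lemma \ref{l:sum} with $U=V_k$.
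\end{proof}

\section{The Galois conjugation method}\label{s:galois}

In small rank we make $U$ and $U'$ independent by a field automorphism rather than by a deformation. Both the Galois conjugates of $\sigma$ and the inclusion $T_{3,3,c}<T_{2,3,2c}$ used below are classical; see \cite{Ta} and \cite{Si}.

\begin{prop}\label{p:small}
The group $T_{2,3,c}$ has a good representation in $\SO_8$ for every $c\ge7$, in $\SO_{10}$ for $c=11$, and in $\SO_7$ for $c=15$.
\end{prop}

\begin{proof}
For $j$ prime to $c$, choose an automorphism $\tau_j$ of $\C$ raising the $c$th roots of unity to the $j$th power, with $\tau_1$ the identity. The representation $\sigma_j=\tau_j\circ\sigma$ is again dense in $\PGL_2$. Write $V_e^{(j)}$ for $V_e$ with $T$ acting through $\sigma_j$. The eigenvalues of $z$ on it are $\zeta^{ij}$, $-e\le i\le e$, for a fixed primitive $c$th root of unity $\zeta$. In particular, $\sigma_j$ and $\sigma_{j'}$ are not conjugate if $j\not\equiv\pm j'\pmod c$. Since all automorphisms of the algebraic group $\PGL_2$ are inner, Lemma \ref{l:goursat} applies to any family of the $\sigma_j$ whose indices are distinct up to sign modulo $c$.

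For $\SO_8$, fix a unit $j\not\equiv\pm1,\pm2\pmod c$. One exists: for odd $c\ge7$ there are at least six units, and for even $c\ge8$ there are at least four, none of them $\pm2$.

For $\SO_7$ we need one more module. With $c=15$, lift $\sigma(y)$ and $\sigma(z)$ to elements $\tilde y,\tilde z\in\SL_2$ of orders $3$ and $15$. Then $\tilde x=(\tilde y\tilde z)^{-1}$ lifts $\sigma(x)$, so $\tilde x^2=-1$. The matrices $\tilde\gamma\otimes\tau_2(\tilde\gamma)$, for $\gamma=x,y,z$, thus satisfy the relations of $T$. They make $M=\C^2\otimes\C^2$ a $T$-module through $\SO_4=(\SL_2\times\SL_2)/\{\pm1\}$.

Take $U$ and $U'$ from Table \ref{tab:small} and put $V=U\otimes U'$. In the first two rows, $V$ is an irreducible module for $\PGL_2\times\PGL_2$. In the last, it is an irreducible projective representation of $(\PGL_2)^3$, to which $T$ maps by $(\sigma_4,\sigma_1,\sigma_2)$. Each time $T$ is dense in the product, so $V$ is irreducible under $T$.

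\begin{table}[ht]
\centering
\caption{Three orthogonal sums}\label{tab:small}
\smallskip
\begin{tabular}{|l|l|l|l|c|c|c|c|}
\hline
$G$ & $c$ & $U$ & $U'$ & $\dim V$ & $\dim V^x$ & $\dim V^y$ & $\dim V^z$\\
\hline
$\SO_8$ & $\ge7$ & $V_1^{(j)}$ & $V_2$ & 15 & 7 & 5 & 1\\
$\SO_{10}$ & $11$ & $V_2^{(3)}$ & $V_2$ & 25 & 13 & 9 & 1\\
$\SO_7$ & $15$ & $V_1^{(4)}$ & $M$ & 12 & 6 & 4 & 0\\
\hline
\end{tabular}
\end{table}

It remains to check the last three columns. On $V_1$, $V_2$, $M$ respectively, the eigenvalues $(1,-1)$ of $x$ have multiplicities $(1,2)$, $(3,2)$, $(2,2)$. The eigenvalues $(1,\omega,\omega^2)$ of $y$, with $\omega$ a primitive cube root of unity, have multiplicities $(1,1,1)$, $(1,2,2)$, $(2,1,1)$. Galois conjugation does not change these numbers, and they give $\dim V^x$ and $\dim V^y$. The eigenvalues of $z$ on $U$ and on $U'$ are, row by row,
$$\begin{array}{lll}
1,\ \zeta^{\pm j} &\quad\text{and}\quad& 1,\ \zeta^{\pm1},\ \zeta^{\pm2};\\
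1,\ \zeta^{\pm3},\ \zeta^{\pm6} &\quad\text{and}\quad& 1,\ \zeta^{\pm1},\ \zeta^{\pm2};\\
1,\ \eta^{\pm8} &\quad\text{and}\quad& \eta^{\pm1},\ \eta^{\pm3}.
\end{array}$$
Here $\eta$ is the eigenvalue of $\tilde z$ with $\eta^2=\zeta$; it has order $15$. The two lists share only $1$ in the first two rows, and nothing in the third. This gives $\dim V^z$.

By Lemma \ref{l:weil}(i), $h^1(V)=2$ in every row, so Lemma \ref{l:sum} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Theorem \ref{t:sat}, we need a good representation for each pair outside Table \ref{tab:main}. A hyperbolic triple has $b\ge4$, or is $(3,3,c)$ with $c\ge4$, or is $(2,3,c)$ with $c\ge7$. Comparing Tables \ref{tab:main} and \ref{tab:principal}, we see that Proposition \ref{p:principal} covers every pair required except those of type $D_r$, and those of type $B_3$ with $b=3$. After Proposition \ref{p:d}, there remain
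$$D_4\text{ with }b=3;\qquad D_5\text{ with }(2,3,c),\ 11\mid c;\qquad B_3\text{ with }b=3,\ 15\mid c .$$

A good representation stays good when composed with a homomorphism whose image has finite index. Indeed, $G$ is connected, and both restriction to a subgroup of finite index and inflation are injective on $H^1$ in characteristic zero. Now $T_{2,3,c}$ maps onto $T_{2,3,n}$ if $n\mid c$. If $n\mid 2c$, the assignment
$$(x,y,z)\mapsto(xyx,\,y,\,z^2)$$
defines a homomorphism $T_{3,3,c}\to T_{2,3,n}$. Its image is normal and contains $y$, so has index at most $2$. The remaining pairs thus follow from Proposition \ref{p:small}. For $D_4$ take $n=c$ if $a=2$ and $n=2c$ if $a=3$; for $D_5$ take $n=11$; and for $B_3$ take $n=15$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALS} D. Alessandrini, G.-S. Lee and F. Schaffhauser, Hitchin components for orbifolds, \emph{J. Eur. Math. Soc.} \textbf{25} (2023), 1285--1347.

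\bibitem{Borel} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer, 1991.

\bibitem{D1} E. B. Dynkin, Semisimple subalgebras of semisimple Lie algebras, \emph{Amer. Math. Soc. Transl.} (2) \textbf{6} (1957), 111--244.

\bibitem{D2} E. B. Dynkin, Maximal subgroups of the classical groups, \emph{Amer. Math. Soc. Transl.} (2) \textbf{6} (1957), 245--378.

\bibitem{KP} I. Kim and P. Pansu, Density of Zariski density for surface groups, \emph{Duke Math. J.} \textbf{163} (2014), 1737--1794.

\bibitem{Ko} B. Kostant, The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group, \emph{Amer. J. Math.} \textbf{81} (1959), 973--1032.

\bibitem{LL} M. Larsen and A. Lubotzky, Representation varieties of Fuchsian groups, arXiv:1203.3408.

\bibitem{LLM1} M. Larsen, A. Lubotzky and C. Marion, Deformation theory and finite simple quotients of triangle groups I, \emph{J. Eur. Math. Soc.} \textbf{16} (2014), 1349--1375. Numbering as in arXiv:1301.2949.

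\bibitem{LLM2} M. Larsen, A. Lubotzky and C. Marion, Deformation theory and finite simple quotients of triangle groups II, \emph{Groups Geom. Dyn.} \textbf{8} (2014), 811--836. Numbering as in arXiv:1301.2955.

\bibitem{Sa} A. Sambarino, Infinitesimal Zariski closures of positive representations, arXiv:2012.10276.

\bibitem{SS} J. Saxl and G. M. Seitz, Subgroups of algebraic groups containing regular unipotent elements, \emph{J. London Math. Soc.} (2) \textbf{55} (1997), 370--386.

\bibitem{Si} D. Singerman, Finitely maximal Fuchsian groups, \emph{J. London Math. Soc.} (2) \textbf{6} (1972), 29--38.

\bibitem{Ta} K. Takeuchi, Arithmetic triangle groups, \emph{J. Math. Soc. Japan} \textbf{29} (1977), 91--106.

\bibitem{Weil} A. Weil, Remarks on the cohomology of groups, \emph{Ann. of Math.} (2) \textbf{80} (1964), 149--157.

\end{thebibliography}

\end{document}
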